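\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pa}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathbb I}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[Best constants in Fefferman's duality]{The best constants in Fefferman's duality for martingales with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fefferman's inequality; BMO; running supremum; best constant; pathwise inequality}

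\begin{abstract}
We determine both best constants in the duality between $\BMO$ and the martingale space $H^1$, normed by the maximal function, for martingales with arbitrary jumps. The constant in Fefferman's inequality is $\sqrt3$, and the constant in the converse inequality is $\sqrt5$. More generally, we find the best constant in Garsia's $L^p$ extension of Fefferman's inequality for every $1\le p<2$, together with its exact dependence on the size of the jumps of the running supremum. The upper bounds rest on pathwise inequalities, and the extremal martingales are explicit.
\end{abstract}

\maketitle

\section{Statement of the main results}

\subsection{Setting and notation}
Throughout, $(\Omega,\F,(\F_t)_{t\ge0},\Pa)$ satisfies the usual conditions, and local martingales are real-valued and c\`adl\`ag. We put $X_{0-}=0$ for every process $X$, so that square brackets start from $[M,N]_0=M_0N_0$. The running supremum is $M^*_t:=\sup_{s\le t}|M_s|$. A martingale is called square-integrable if it is bounded in $L^2$. A constant is called \emph{best} if no smaller one works on all filtered probability spaces. The facts from stochastic calculus that we use are listed in Appendix~\ref{app}.

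We fix $1\le p<2$ and let $q:=p/(p-1)\in(2,\infty]$. The following spaces were introduced by Garsia \cite{Gar73}.

\begin{definition}\label{def.K}
For a square-integrable martingale $N$, let $\|N\|_{\K_q}$ be the infimum of $\|\gamma\|_q$ over the random variables $\gamma\ge0$ such that, for every stopping time $T$,
\begin{equation}\label{eq.K}
\E\big[(N_\infty-N_{T-})^2\,\big|\,\F_T\big]\le \E\big[\gamma^2\,\big|\,\F_T\big]\quad\text{on }\{T<\infty\}.
\end{equation}
We write $N\in\K_q$ if this infimum is finite. For $q=\infty$ it is the usual norm $\|N\|_{\BMO}$.
\end{definition}

We classify local martingales by the jumps of their running supremum.

\begin{definition}
For $1\le R<\infty$, let $\M_R$ be the set of local martingales $M$ such that $M^*_t\le R\,M^*_{t-}$ for all $t>0$. Let $\M_\infty$ be the set of all local martingales.
\end{definition}

Thus $\M_1$ consists of the local martingales whose running supremum is continuous. The constants below are expressed through the continuous function
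\begin{equation}\label{eq.c}
c_p(r):=\frac{(r-1)\big(2+(r-1)r^{p-2}\big)}{r^p-1}\quad(r>1),\qquad c_p(1):=\frac2p .
\end{equation}
Expanding the numerator gives
\begin{equation}\label{eq.c2}
\big(c_p(r)-1\big)(r^p-1)=(2r-1)(1-r^{p-2}),
\end{equation}
so $c_p>1$. We have $c_1(r)=3-1/r$, while $c_p(r)\to1$ as $r\to\infty$ if $p>1$. Hence the number
\[
C_{p,R}:=\sup\big\{\sqrt{c_p(r)}:\ r\in[1,R]\cap[1,\infty)\big\}
\]
is finite for every $R\in[1,\infty]$.

\subsection{Earlier work and main theorems}
Fefferman's theorem \cite{Fef71} identifies $\BMO$ with the dual of $H^1$. Its martingale versions are due to Garsia \cite{Gar73}, Herz \cite{Her74}, Getoor and Sharpe \cite{GS72} and Meyer \cite{Mey73}. When $H^p$ is normed by the square bracket, the main estimate takes the following classical form, see \cite{Gar73} and \cite[Chapter~VII]{DM80}.

\begin{theorem}\label{thm.old}
For every local martingale $M$ and every $N\in\K_q$,
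\[
\E\int_{[0,\infty)}|d[M,N]|\le\sqrt{2/p}\;\big\|[M]_\infty^{1/2}\big\|_p\,\|N\|_{\K_q}.
\]
\end{theorem}

The other standard norm on $H^p$ is $\|M^*_\infty\|_p$. One usually passes to it by the Burkholder--Davis--Gundy inequalities. For $p=1$, Burkholder \cite{Bur02} proved that the best constant in $\E[M]_\infty^{1/2}\le C\,\E M^*_\infty$ is $\sqrt3$, so this route gives Fefferman's inequality with the constant $\sqrt6$ and no better. For martingales with continuous paths, the sharp form of Fefferman's inequality, with constant $\sqrt2$, is due to Os\k{e}kowski \cite{Ose20}. To our knowledge, the best constant for the maximal norm in the presence of jumps was not known for any $p\in[1,2)$. Our first result determines it.

\begin{theorem}\label{thm.main}
Let $1\le p<2$ and $1\le R\le\infty$. For every $M\in\M_R$ and every $N\in\K_q$,
\begin{equation}\label{eq.main}
\E\int_{[0,\infty)}|d[M,N]|\le C_{p,R}\,\|M^*_\infty\|_p\,\|N\|_{\K_q}.
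\end{equation}
The constant $C_{p,R}$ is best. It remains best if $M$ is required to be square-integrable and the left-hand side is replaced by $|\E[M_\infty N_\infty]|$.

In particular, the best constant for $p=1$ is $\sqrt{3-1/R}$, and for arbitrary martingales it is $\sqrt3$.
\end{theorem}

The second result gives the other constant of the duality. For a square-integrable martingale $N$, let
\[
\|N\|_*:=\sup\big\{|\E[M_\infty N_\infty]|:\ M\text{ a square-integrable martingale},\ \E M^*_\infty\le1\big\}
\]
be the norm of the functional that $N$ defines on $H^1$.

\begin{theorem}\label{thm.dual}
For every square-integrable martingale $N$,
\[
\|N\|_*\le\sqrt3\,\|N\|_{\BMO}\qquad\text{and}\qquad\|N\|_{\BMO}\le\sqrt5\,\|N\|_* .
\]
Both constants are best.
\end{theorem}

\begin{remark}
\emph{1.} By \eqref{eq.c2}, the logarithmic derivative of $c_p-1$ at $r=1$ equals $1$. Hence $C_{p,R}>C_{p,1}=\sqrt{2/p}$ for every $R>1$. The constant of Theorem~\ref{thm.old} is therefore valid for the maximal norm on $\M_1$, however large the jumps of $M$ itself, and on no larger class $\M_R$.

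\emph{2.} The proof of \eqref{eq.main} uses the classical Cauchy--Schwarz argument behind Theorem~\ref{thm.old}, with the running supremum as the weight. It requires a weighted estimate for $[M]$, Proposition~\ref{prop.w}. The case $p=1$, $R=\infty$ of that estimate is known: it yields Burkholder's constant $\sqrt3$ in \cite[Section~7]{ZK24}. We extend it to all $p$ and $R$, and we construct pairs $(M,N)$ for which all steps of the argument are asymptotically equalities at once.

\emph{3.} The number $\sqrt5$ also occurs as an upper bound in the classical treatment of the duality, where $H^1$ is normed by the square bracket; see \cite[Chapter~X]{HWY92}. For the maximal norm we use the same test martingales, together with a variant of the inequality of Dubins and Schwarz \cite{DS88}.
\end{remark}

The next example shows that $\sqrt5$ cannot be lowered.

\begin{example}\label{ex.5}
Let $A$ be an event of probability $\varepsilon\in(0,1)$. On $A$, let $\tau-1$ be standard exponential, and put $\tau=\infty$ on $A^c$. Take the usual augmentation of the filtration generated by $\I_A\I_{\{t\ge1\}}$ and $\I_{\{t\ge\tau\}}$. The compensator of $\I_{\{t\ge\tau\}}$ is the continuous process $K_t=\I_A(t\wedge\tau-1)^+$. Let $N$ be the martingale with $N_\infty=K_\infty-\I_{A^c}$. For every square-integrable martingale $M$,
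\[
\E[M_\infty N_\infty]=\E\int_0^\infty M_{t-}\,dK_t-\E[M_1\I_{A^c}]=\E\big[M_{\tau-}\I_A-M_1\I_{A^c}\big].
\]
Hence $\|N\|_*\le1$. On the other hand $N_{1-}=\E N_\infty=2\varepsilon-1$, so on $A$
\[
\E\big[(N_\infty-N_{1-})^2\,\big|\,\F_1\big]=1+(2-2\varepsilon)^2 .
\]
The right-hand side tends to $5$ as $\varepsilon\to0$.

Here $\tau$ is the time of maximum of the single-jump martingale $L_t=e^{K_t}\I_{\{t<\tau\}}$, and $K_\infty=\log L^*_\infty$; see \cite{NY06}, and \cite{AP16} for this martingale. Such a martingale is also the first phase of the construction in Section~\ref{sec.ex} when $p=r=1$.
\end{example}

We close the section with the dual form of Theorem~\ref{thm.main}, which is the sharp version of a representation theorem of Garsia \cite{Gar73} and Herz \cite{Her74}. Discrete-time martingales are identified with martingales that are constant between integers.

\begin{corollary}\label{cor.rep}
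Let $(N_k)_{0\le k\le m}$ be a discrete-time martingale in $\K_q$. There are random variables $\xi_0,\dots,\xi_m$ such that
\[
N_m=\sum_{k=0}^m\E[\xi_k\,|\,\F_k]\qquad\text{and}\qquad\Big\|\sum_{k=0}^m|\xi_k|\Big\|_q\le C_{p,\infty}\,\|N\|_{\K_q}.
\]
No smaller constant works for all $m$ and all filtrations.
\end{corollary}

\section{Proofs}
Sections~\ref{sec.w} and~\ref{sec.ex} contain the two halves of Theorem~\ref{thm.main}, and Section~\ref{sec.ds} contains the maximal inequality needed for Theorem~\ref{thm.dual}. The results are assembled in Sections~\ref{sec.p1} and~\ref{sec.p2}.

\subsection{Weighted estimates for the square brackets}\label{sec.w}
We first dominate a weighted bracket of $M$, path by path, by a power of the running supremum plus a stochastic integral. The weight is evaluated after each jump, so it is not predictable.

\begin{proposition}\label{prop.w}
Let $M\in\M_R$, $\varepsilon>0$ and $Z:=M^*\vee\varepsilon$. Then, for all $t\ge0$,
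\begin{equation}\label{eq.path}
\int_{[0,t]}Z_s^{p-2}\,d[M]_s\le C_{p,R}^2\,Z_t^p-2\int_{(0,t]}Z_{s-}^{p-2}M_{s-}\,dM_s .
\end{equation}
Consequently,
\begin{equation}\label{eq.w}
\E\int_{[0,\infty)}Z^{p-2}\,d[M]\le C_{p,R}^2\,\E Z_\infty^p .
\end{equation}
\end{proposition}

\begin{proof}
The process $W:=Z^{p-2}$ is adapted, bounded and non-increasing. Integration by parts gives
\[
W_tM_t^2=W_0M_0^2+2\int_{(0,t]}W_-M_-\,dM+\int_{(0,t]}W_-\,d[M]+\int_{(0,t]}M^2\,dW .
\]
We have $W_-\,d[M]=W\,d[M]-(\Delta M)^2\,dW$ on $(0,\infty)$, and $[M]_0=M_0^2$. Therefore
\begin{equation}\label{eq.ibp}
\int_{[0,t]}W\,d[M]=W_tM_t^2-2\int_{(0,t]}W_-M_-\,dM+\int_{(0,t]}\big(M^2-(\Delta M)^2\big)\,(-dW).
\end{equation}
We estimate the last integral separately on the continuous part and on the jumps of $Z$.

On the continuous part, the bound $M^2\le Z^2$ shows that the contribution is at most
\[
Z^2\,(2-p)Z^{p-3}\,dZ^c=\frac{2-p}{p}\,d(Z^p)^c=\big(c_p(1)-1\big)\,d(Z^p)^c .
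\]

Now let $s>0$ be a jump time of $Z$. Write $z=Z_{s-}$ and $Z_s=rz$, so that $1<r\le R$. Then $|M_s|=rz$ and $|M_{s-}|\le z$. The function $x\mapsto2rzx-x^2$ increases on $[0,z]$, hence
\[
M_s^2-(\Delta M_s)^2=2M_sM_{s-}-M_{s-}^2\le(2r-1)z^2 .
\]
Since $-\Delta W_s=z^{p-2}(1-r^{p-2})$, identity \eqref{eq.c2} shows that this jump contributes at most
\[
(2r-1)(1-r^{p-2})z^p=\big(c_p(r)-1\big)\,\Delta(Z^p)_s .
\]

The last integral in \eqref{eq.ibp} is thus at most $(C_{p,R}^2-1)Z_t^p$. As $W_tM_t^2\le Z_t^p$, we obtain \eqref{eq.path}. The stochastic integral in \eqref{eq.path} is a local martingale starting at $0$, because its integrand is predictable and locally bounded. Taking expectations along a localizing sequence and using monotone convergence gives \eqref{eq.w}.
\end{proof}

The companion estimate for $N$ is classical.

\begin{lemma}\label{lem.N}
Let $N$ and $\gamma$ satisfy \eqref{eq.K}, and let $K\ge0$ be adapted, c\`adl\`ag and non-decreasing. Then
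\[
\E\int_{[0,\infty)}K\,d[N]\le\E[K_\infty\gamma^2].
\]
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\int_{[0,\infty)}K\,d[N]=\int_{[0,\infty)}\big([N]_\infty-[N]_{t-}\big)\,dK_t .
\]
By \eqref{eq.A2} and \eqref{eq.K}, we may apply \eqref{eq.A3} with $X_t=[N]_\infty-[N]_{t-}$ and $Y_t=\gamma^2$.
\end{proof}

\subsection{The extremal martingales}\label{sec.ex}
This section is devoted to the following statement.

\begin{proposition}\label{prop.ex}
Let $1\le r<\infty$ and $c:=c_p(r)$. There are constants $\kappa,\lambda\ge1$ with the following property. For every $n>0$ there exist, on a suitable filtered probability space, square-integrable martingales $M\in\M_r$ and $N$, and a random variable $\gamma\ge1$ satisfying \eqref{eq.K}, such that
\begin{equation}\label{eq.ex}
\E[M_\infty N_\infty]=c\kappa n,\qquad \|M^*_\infty\|_p=(\kappa n+1)^{1/p},\qquad \|\gamma\|_q=\sqrt c\,(\kappa n+\lambda^{q/2})^{1/q}.
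\end{equation}
For $p=1$ the last equality is to be read as $\|\gamma\|_\infty=\sqrt c$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} For $a\ge0$ put $g(a):=(r^a-1)/(r-1)$ if $r>1$, and $g(a):=a$ if $r=1$. The function $g$ is strictly increasing, with $g(0)=0$ and $g(1)=1$. Define
\[
\kappa:=g(p)\ge1,\qquad\theta:=g(p)-g(2p-2)\in(0,\kappa],\qquad\lambda:=\kappa/\theta\ge1 .
\]
By \eqref{eq.c},
\begin{equation}\label{eq.ck}
c\kappa=2+(r-1)r^{p-2}.
\end{equation}

If $r>1$, let $Y_t:=r^{P_t}$, where $P$ is a Poisson process with rate $1/(r-1)$. If $r=1$, let $Y_t:=e^t$. In both cases $Y_t-\int_0^tY_s\,ds$ is a martingale, and $\E Y_t^a=e^{g(a)t}$. Let $\tau$ be exponential with rate $\kappa$ and let $B$ be a Brownian motion, with $Y$, $\tau$ and $B$ independent. We use the usual augmentation of the filtration generated by $Y_t$, $\I_{\{\tau\le t\}}$ and $B_{(t-n)^+}$. Put
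\[
\sigma:=\tau\wedge n,\qquad Z_t:=Y_{t\wedge\sigma},\qquad\eta:=\inf\{s\ge0:|1-\kappa^{-1}+B_s|=1\}.
\]
Then
\begin{equation}\label{eq.eta}
\E\eta=1-(1-\kappa^{-1})^2=2\kappa^{-1}-\kappa^{-2}.
\end{equation}
Consider the square-integrable martingales
\begin{align*}
M^1_t&:=Z_t-1-\int_0^{t\wedge\sigma}Y_s\,ds,\\
M^2_t&:=\int_0^{t\wedge\sigma}Y_s\,ds-\kappa^{-1}Y_\tau\I_{\{\tau\le t\wedge n\}},\\
M^3_t&:=\I_{\{\tau\le n\}}Y_\tau\,B_{(t-n)^+\wedge\eta}.
\end{align*}
The first two have finite variation and no common jumps, and the third is continuous. So their pairwise square brackets vanish. Their predictable brackets are
\begin{gather*}
\langle M^1\rangle_t=(r-1)\int_0^{t\wedge\sigma}Y_s^2\,ds,\qquad
\langle M^2\rangle_t=\kappa^{-1}\int_0^{t\wedge\sigma}Y_s^2\,ds,\\
\langle M^3\rangle_t=\I_{\{\tau\le n\}}Y_\tau^2\,\big((t-n)^+\wedge\eta\big).
\end{gather*}
We define
\begin{gather*}
M:=1+M^1+M^2+M^3,\qquad
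N_t:=\int_{(0,t]}Z_-^{p-2}\,\big(r^{p-2}\,dM^1+dM^2+dM^3\big),\\
\gamma^2:=c\,Z_\infty^{2p-2}\big(\I_{\{\tau\le n\}}+\lambda\I_{\{\tau>n\}}\big).
\end{gather*}
Since $Z\ge1$, the martingale $N$ is square-integrable and $\gamma\ge1$.

The martingale $M$ equals $Y$ before $\sigma$. If $\tau>n$, it stays constant from time $n$ on. If $\tau\le n$, it drops at time $\tau$ to $(1-\kappa^{-1})Y_\tau$, waits until time $n$, and then moves continuously until it reaches $\pm Y_\tau$. Hence $M^*=Z$, and $M\in\M_r$.

\emph{Step 2: proof of \eqref{eq.ex}.} For $t\le s\le n$ and $a\ge0$, independence gives, on $\{t<\tau\}$,
\begin{equation}\label{eq.mom}
\begin{split}
\E\big[Y_s^a\I_{\{s<\tau\}}\,\big|\,\F_t\big]&=Y_t^a\,e^{-(\kappa-g(a))(s-t)},\\
\E\big[Y_\tau^a\I_{\{\tau\le n\}}\,\big|\,\F_t\big]&=\kappa\,Y_t^a\int_t^ne^{-(\kappa-g(a))(u-t)}\,du .
\end{split}
\end{equation}
For $a=p$ the exponentials equal $1$. Thus $\E[Z_\infty^p\I_{\{\tau\le n\}}]=\kappa n$ and $\E[Z_\infty^p\I_{\{\tau>n\}}]=1$. This gives the second equality in \eqref{eq.ex}. It also gives the third, because $(p-1)q=p$ for $p>1$, while $\lambda=1$ for $p=1$. By \eqref{eq.eta} and \eqref{eq.ck},
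\[
\E[M_\infty N_\infty]=\E\langle M,N\rangle_\infty=n\big((r-1)r^{p-2}+\kappa^{-1}+\kappa\,\E\eta\big)=c\kappa n .
\]

\emph{Step 3: proof of \eqref{eq.K}.} Let $v_t:=\E[\langle N\rangle_\infty-\langle N\rangle_t\,|\,\F_t]$ and $G_t:=\E[\gamma^2\,|\,\F_t]$, both in their c\`adl\`ag versions. The left-hand side of \eqref{eq.K} equals $(\Delta N_T)^2+v_T$. It therefore suffices to show that, almost surely,
\begin{equation}\label{eq.goal}
(\Delta N_t)^2+v_t\le G_t\quad\text{for all }t\ge0 .
\end{equation}

Suppose first that $t<\tau$ and $t\le n$. We use \eqref{eq.mom} with $a=2p-2$, for which $\kappa-g(a)=\theta$. It gives
\[
G_t=c\,Y_t^{2p-2}\Big(\frac\kappa\theta\big(1-e^{-\theta(n-t)}\big)+\lambda e^{-\theta(n-t)}\Big)=\frac{c\kappa}\theta\,Y_t^{2p-2}
\]
and
\[
v_t=\big((r-1)r^{2p-4}+\kappa^{-1}+\kappa\,\E\eta\big)\,Y_t^{2p-2}\int_t^ne^{-\theta(u-t)}\,du\le\frac{2+(r-1)r^{2p-4}}\theta\,Y_t^{2p-2}.
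\]
At such a time $N$ can jump only together with $Y$, and then
\[
\Delta N_t=(r-1)r^{p-2}Y_{t-}^{p-1}=(1-r^{-1})Y_t^{p-1}.
\]
Since $\theta(r-1)=r^p-r^{2p-2}$, we have
\[
\theta(1-r^{-1})^2+2+(r-1)r^{2p-4}=2+(r-1)r^{p-2}=c\kappa .
\]
This proves \eqref{eq.goal} in the first case.

Suppose next that $\tau\le t\wedge n$. Then $G_t=c\,Y_\tau^{2p-2}$. At $t=\tau$, by \eqref{eq.eta} and \eqref{eq.ck},
\[
(\Delta N_\tau)^2+v_\tau=\big(\kappa^{-2}+\E\eta\big)Y_\tau^{2p-2}=2\kappa^{-1}Y_\tau^{2p-2}\le G_\tau .
\]
For $t>\tau$ we have $\Delta N_t=0$ and $v_t=\big(1-(M_t/Y_\tau)^2\big)Y_\tau^{2p-2}\le G_t$, because $c>1$.

In the remaining case both $t$ and $\tau$ exceed $n$, and the left-hand side of \eqref{eq.goal} vanishes.
\end{proof}

\begin{remark}
The martingale $M$ starts at $1$. For $R=\infty$ it can be made to start at $0$: delay both martingales by one unit of time, and multiply them by a symmetric independent sign revealed at time $1$. This affects neither \eqref{eq.K} nor \eqref{eq.ex}.
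\end{remark}

\subsection{A maximal inequality}\label{sec.ds}
Dubins and Schwarz \cite{DS88} proved that $\E X^*_\infty\le\sqrt2\,\|X_\infty\|_2$ for every square-integrable martingale $X$. We need a version in which the initial value is counted twice. The special function in the proof is of the kind that goes with their inequality.

\begin{lemma}\label{lem.ds}
Let $X$ be a square-integrable martingale, $A\in\F_0$ and $a>0$. Then
\[
\E\big[\I_A\big(|X_0|+X^*_\infty\big)\big]\le\frac{\E[\I_AX_\infty^2]}{2a}+\frac{5a}2\,\Pa[A].
\]
\end{lemma}

\begin{proof}
By sampling on finite grids and monotone convergence, it is enough to treat a discrete-time martingale $(X_k)_{0\le k\le m}$. For $x\in\mathbb R$ and $z\ge a$, put
\[
u(x,z):=z+\frac{\big((|x|-z+a)^+\big)^2}{2a}.
\]
The function $u(\cdot,z)$ is differentiable. Its derivative $u_x$ is $(1/a)$-Lipschitz, and $|u_x|\le1$ for $|x|\le z$. If $|x|>z$, then
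\[
u(x,z)-u(x,|x|)=\frac{(|x|-z)^2}{2a}\ge0 .
\]
With $Z_k:=a\vee X^*_k$, we deduce that
\begin{align*}
u(X_{k+1},Z_{k+1})&\le u(X_{k+1},Z_k)\\
&\le u(X_k,Z_k)+u_x(X_k,Z_k)(X_{k+1}-X_k)+\frac{(X_{k+1}-X_k)^2}{2a}.
\end{align*}
We sum over $k$, multiply by $\I_A$ and take expectations. Since $u(X_m,Z_m)\ge X_m^*$, this gives
\[
\E[\I_AX^*_m]\le\E\Big[\I_A\Big(u(X_0,Z_0)+\frac{X_m^2-X_0^2}{2a}\Big)\Big].
\]
Finally, the quantity $|x|+u(x,a\vee|x|)-x^2/(2a)$ equals $|x|+a$ for $|x|\le a$, and $5a/2-(|x|-2a)^2/(2a)$ for $|x|\ge a$. In both cases it is at most $5a/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.p1}
We may assume that $\|M^*_\infty\|_p<\infty$. Let $\gamma\in L^q$ satisfy \eqref{eq.K}, and put $Z:=M^*\vee\varepsilon$. We apply \eqref{eq.A1} with $W=Z^{p-2}$, and then the Cauchy--Schwarz inequality, Proposition~\ref{prop.w} and Lemma~\ref{lem.N}. This gives
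\begin{align*}
\Big(\E\int_{[0,\infty)}|d[M,N]|\Big)^2
&\le\E\int_{[0,\infty)}Z^{p-2}\,d[M]\;\cdot\;\E\int_{[0,\infty)}Z^{2-p}\,d[N]\\
&\le C_{p,R}^2\,\E[Z_\infty^p]\;\E\big[Z_\infty^{2-p}\gamma^2\big].
\end{align*}
As $(2-p)/p+2/q=1$, H\"older's inequality bounds the last expectation by $\|Z_\infty\|_p^{2-p}\|\gamma\|_q^2$. Letting $\varepsilon\downarrow0$ and taking the infimum over $\gamma$ proves \eqref{eq.main}. By \eqref{eq.A2}, the same bound holds for $|\E[M_\infty N_\infty]|$ when $M$ is square-integrable.

For the optimality, take a finite $r\in[1,R]$ and the martingales of Proposition~\ref{prop.ex}. Then $M\in\M_R$ and $\|N\|_{\K_q}\le\|\gamma\|_q$. By \eqref{eq.ex},
\begin{equation}\label{eq.ratio}
\lim_{n\to\infty}\frac{\E[M_\infty N_\infty]}{\|M^*_\infty\|_p\,\|\gamma\|_q}=\sqrt{c_p(r)}.
\end{equation}
Taking the supremum over $r$ completes the proof. \qed

\subsection{Proofs of Theorem~\ref{thm.dual} and Corollary~\ref{cor.rep}}\label{sec.p2}

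\begin{proof}[Proof of Theorem~\ref{thm.dual}]
The first inequality and its optimality are the case $p=1$, $R=\infty$ of Theorem~\ref{thm.main}. The optimality of the second is shown in Example~\ref{ex.5}.

To prove the second inequality, fix a stopping time $T$ and an event $A\in\F_T$ with $A\subseteq\{T<\infty\}$ and $\Pa[A]>0$. Define $s\ge0$ by
\[
s^2\,\Pa[A]=\E\big[\I_A(N_\infty-N_{T-})^2\big].
\]
We must show that $s\le\sqrt5\,\|N\|_*$, and we may assume that $s>0$. Let $C$ be the compensator of $V_t:=\I_A\,\Delta N_T\,\I_{\{t\ge T\}}$, with $C_0=0$. Then
\[
M_t:=\I_A(N_t-N_{T-})\I_{\{t\ge T\}}-C_t=(V_t-C_t)+\I_A(N_t-N_{t\wedge T})
\]
is a square-integrable martingale. By \eqref{eq.A2} and \eqref{eq.A4},
\[
\E[M_\infty N_\infty]=\E\big[\I_A\big([N]_\infty-[N]_{T-}\big)\big]=s^2\,\Pa[A].
\]

Let $X_t:=\I_A(N_{T+t}-N_{T-})$, which is a square-integrable martingale in the filtration $(\F_{T+t})_{t\ge0}$. By \eqref{eq.A4}, the expected total variation of $C$ is at most $\E|X_0|$. Lemma~\ref{lem.ds} with $a=s/\sqrt5$ therefore yields
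\[
\E M^*_\infty\le\E\big[\I_A\big(|X_0|+X^*_\infty\big)\big]\le\sqrt5\,s\,\Pa[A].
\]
Hence $s^2\,\Pa[A]\le\|N\|_*\,\sqrt5\,s\,\Pa[A]$, which is the desired bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.rep}]
The square-integrable martingales $(M_0,\dots,M_m)$ form a subspace of $L^p(\Omega;\ell^\infty_{m+1})$, on which the norm is $\|M^*_m\|_p$. By Theorem~\ref{thm.main}, the functional $M\mapsto\E[M_mN_m]$ has norm at most $C_{p,\infty}\|N\|_{\K_q}$ on this subspace. The Hahn--Banach theorem provides $\xi\in L^q(\Omega;\ell^1_{m+1})$, with norm at most the same bound, such that
\[
\E[M_mN_m]=\sum_{k=0}^m\E[M_k\xi_k]=\E\Big[M_m\sum_{k=0}^m\E[\xi_k\,|\,\F_k]\Big].
\]
Since $M_m\in L^2(\F_m)$ is arbitrary, the representation follows.

Conversely, a representation with a constant $C$ implies that $|\E[M_mN_m]|\le C\|M^*_m\|_p\|N\|_{\K_q}$. So it remains to transfer the examples of Proposition~\ref{prop.ex} to discrete time. Fix $\varepsilon>0$, and let
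\[
S_0:=0,\qquad S_{k+1}:=\inf\{t>S_k:|N_t-N_{S_k}|\ge\varepsilon\}.
\]
These stopping times increase to infinity. For $k\ge1$ we have $|N_{S_k-}-N_{S_{k-1}}|\le\varepsilon$, with the convention $N_{\infty-}=N_\infty$. Since $\gamma\ge1$, the conditional Minkowski inequality gives
\[
\E\big[(N_\infty-N_{S_{k-1}})^2\,\big|\,\F_{S_k}\big]\le(1+\varepsilon)^2\,\E[\gamma^2\,|\,\F_{S_k}].
\]
The corresponding bound for $k=0$ is \eqref{eq.K} with $T=0$. Hence, for every $m$, the martingale $(N_{S_k})_{k\le m}$ has $\K_q$-norm at most $(1+\varepsilon)\|\gamma\|_q$ in the filtration $(\F_{S_k})$.

The maximum of $(|M_{S_k}|)_{k\le m}$ is at most $M^*_\infty$, and $\E[M_{S_m}N_{S_m}]\to\E[M_\infty N_\infty]$ as $m\to\infty$. By \eqref{eq.ratio}, we obtain $(1+\varepsilon)C\ge\sqrt{c_p(r)}$ for all $\varepsilon>0$ and $r\ge1$. Thus $C\ge C_{p,\infty}$.
\end{proof}

\appendix
\section{Standard facts}\label{app}
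The following results can be found in \cite[Chapters~VI and~VII]{DM80}.

\subsection{Square brackets}
For local martingales $M,N$ and a strictly positive measurable process $W$, the Kunita--Watanabe inequality states that
\begin{equation}\label{eq.A1}
\Big(\int_{[0,\infty)}|d[M,N]|\Big)^2\le\int_{[0,\infty)}W\,d[M]\;\int_{[0,\infty)}W^{-1}\,d[N].
\end{equation}
If $M$ and $N$ are square-integrable and $T$ is a stopping time, then
\begin{equation}\label{eq.A2}
\begin{gathered}
\E[M_\infty N_\infty]=\E[M,N]_\infty,\\
\E\big[(N_\infty-N_{T-})^2\,\big|\,\F_T\big]=\E\big[[N]_\infty-[N]_{T-}\,\big|\,\F_T\big]\quad\text{on }\{T<\infty\}.
\end{gathered}
\end{equation}

\subsection{Increasing processes and compensators}
Let $X,Y$ be non-negative measurable processes such that $\E[X_T\,|\,\F_T]\le\E[Y_T\,|\,\F_T]$ on $\{T<\infty\}$ for every stopping time $T$. If $K\ge0$ is adapted, c\`adl\`ag and non-decreasing, then
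\begin{equation}\label{eq.A3}
\E\int_{[0,\infty)}X\,dK\le\E\int_{[0,\infty)}Y\,dK .
\end{equation}

Let $V$ be an adapted c\`adl\`ag process whose total variation is in $L^2$. Its compensator is the predictable process $C$ of finite variation, with $C_0=0$, such that $V-C$ is a martingale. The total variation of $C$ is also in $L^2$, and for every square-integrable martingale $N$,
\begin{equation}\label{eq.A4}
\E\int_{(0,\infty)}|dC|\le\E\int_{(0,\infty)}|dV|,\qquad\E[C,N]_\infty=0 .
\end{equation}

\end{document}
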